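\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=72pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{On the extremal rays of simplicial string cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim, Lee and Park proved that a string polytope of $\mathrm{SL}_{n+1}(\C)$ with regular highest weight is unimodularly equivalent to the Gelfand--Cetlin polytope exactly when its string cone is simplicial, and they determined the reduced words for which this happens. We give a short proof of their theorem. Its main point is that the weights of the extremal rays of a simplicial string cone must be the positive roots.
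\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Each reduced word $\ii$ of the longest element of a Weyl group labels the canonical basis by the lattice points of a cone $C_\ii$, the \emph{string cone} \cite{Li,BZ}. A dominant weight $\lambda$ cuts out of this cone the \emph{string polytope} $\Delta_\ii(\lambda)$. For $\mathrm{SL}_{n+1}(\C)$ and the word
\[
\ii_0=(1,\;2,1,\;\dots,\;n,n-1,\dots,1),
\]
Littelmann \cite[\S5]{Li} recovered in this way the Gelfand--Cetlin polytope $GC(\lambda)$. Cho, Kim, Lee and Park found all the words that do so. Their criterion uses the indices $\ind_A,\ind_D$ and the contractions $C_A,C_D$, which are recalled in Section~\ref{secIndices}.

\begin{thmx}[{\cite[Theorem A]{CKLP}}]\label{thmA}
For a reduced word $\ii$ of the longest element of $\mathfrak S_{n+1}$ and a regular dominant integral weight $\lambda$, the following conditions are equivalent.
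\begin{enumerate}
\item $\Delta_\ii(\lambda)$ is unimodularly equivalent to $GC(\lambda)$, or equivalently to $\Delta_{\ii_0}(\lambda)$.
\item The number of facets of $\Delta_\ii(\lambda)$ is $n(n+1)$.
\item $C_\ii$ is simplicial.
\item For some $(\sigma_1,\dots,\sigma_n)\in\{A,D\}^n$ one has
\[
\ind_{\sigma_k}\bigl(C_{\sigma_{k+1}}\circ\cdots\circ C_{\sigma_n}(\ii)\bigr)=0\qquad(1\le k\le n).
\]
\end{enumerate}
\end{thmx}

The proof in \cite{CKLP} counts facets. It shows that no Gleizer--Postnikov inequality is redundant, constructs $n$ ``canonical'' paths for each contraction of an arbitrary word, and then constructs a further path, case by case, whenever both indices are positive. The implication $(4)\Rightarrow(1)$ is obtained from a matrix computation and a comparison of volumes of Newton--Okounkov bodies. Since then, Koshevoy and Schumann \cite{KS} have reproved the non-redundancy by cluster methods, the words in (4) have been enumerated \cite{CKL}, and types $B$ and $C$ have been treated \cite{CFL}. We know of no other proof of Theorem~\ref{thmA}.

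In this paper we look at extremal rays instead. The lattice points of $C_\ii$ are counted by Kostant's partition function. If $C_\ii$ is simplicial, unique factorization then forces its rays to carry the positive roots as weights, each root once. On the other hand, a letter $c$ that can be commuted to the end of $\ii$ gives a ray of weight $\varpi_c-w_0\varpi_c$. So there is only one such letter, and it is $1$ or $n$. Hence one of the two indices vanishes, and $(3)\Rightarrow(4)$ follows by induction. Neither non-redundancy nor the path constructions are needed. For $(4)\Rightarrow(1)$ we let the weight vary over real vectors, which allows us to remove one row of a Gelfand--Cetlin pattern at a time and makes the comparison of volumes unnecessary.

Our inputs are the three standard descriptions of string cones and polytopes stated in Section~\ref{secWiring}, which are also the starting point of \cite{CKLP}. No result of \cite{CKLP} is assumed. The auxiliary steps that are already known are credited, and proved, where they occur.

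Sections~\ref{secWiring} and~\ref{secIndices} contain the definitions. We prove $(2)\Leftrightarrow(3)$ in Section~\ref{secFacets} and $(3)\Leftrightarrow(4)$ in Section~\ref{secRays}. Section~\ref{secGC} deals with condition (1) and finishes the proof.

\section{Wiring diagrams and string polytopes}\label{secWiring}

Put $N=n(n+1)/2$, and let $\Sigma_{n+1}$ be the set of reduced words $\ii=(i_1,\dots,i_N)$ of the longest element $w_0\in\mathfrak S_{n+1}$. The set $\Sigma_1$ consists of the empty word. We write weights as vectors in $\R^{n+1}$, with the standard inner product and
\[
\alpha_c=e_c-e_{c+1},\qquad \varpi_c=e_1+\dots+e_c\qquad(1\le c\le n).
\]
Thus $w_0$ reverses the coordinates, and $\lambda=\sum\lambda_c\varpi_c$ is regular dominant when all $\lambda_c=\langle\lambda,\alpha_c\rangle$ are positive. The \emph{weight} of $t\in\R^N$ is $\wt(t)=\sum_j t_j\alpha_{i_j}$. A \emph{unimodular equivalence} is a map $t\mapsto Mt+v$ with $M\in\mathrm{GL}_N(\Z)$ and $v\in\Z^N$.

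\subsection{String cones}
The defining property of the string cone is the following.

\begin{theorem}[{\cite[\S1]{Li}, \cite[Proposition 3.5]{BZ}}]\label{thmBasis}
The string cone $C_\ii\subset\R_{\ge0}^N$ is a rational polyhedral cone. Its lattice points correspond bijectively to the canonical basis of $U_q^+(\mathfrak{sl}_{n+1})$, the point $t$ corresponding to an element of degree $\wt(t)$.
\end{theorem}

By the Poincar\'e--Birkhoff--Witt theorem, we therefore have
\begin{equation}\label{eqKostant}
\sum_{t\in C_\ii\cap\Z^N}e^{-\langle \wt(t),h\rangle}=\prod_{a<b}\frac1{1-e^{-(h_a-h_b)}}\qquad\text{whenever } h_1>\dots>h_{n+1}.
\end{equation}

\subsection{Rigorous paths}
The \emph{wiring diagram} $G(\ii)$ has wires $\ell_1,\dots,\ell_{n+1}$, numbered from left to right at the top. Its $j$th crossing from the top, or $j$th \emph{node}, exchanges the wires in positions $i_j$ and $i_j+1$ and carries the coordinate $t_j$. Any two wires cross once, and the lower end $L_a$ of $\ell_a$ is in position $n+2-a$. For $a<b$ we write $t[a,b]$ for the coordinate of the node $\ell_a\cap\ell_b$, and we set $t[b,a]=-t[a,b]$.

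\begin{definition}[{\cite[Section 5.1]{GP}}]
Let $1\le k\le n$. Orient $\ell_1,\dots,\ell_k$ upward and the remaining wires downward. A \emph{rigorous path of type $k$} is an oriented path $P$ from $L_k$ to $L_{k+1}$ which visits no node twice, and which never goes straight along $\ell_a$ through the node $\ell_a\cap\ell_b$ when $a<b\le k$ or $k<b<a$. If $P$ uses the wires $\ell_{r_0}\to\dots\to\ell_{r_p}$ in turn, so that $r_0=k$ and $r_p=k+1$, we put
\[
\rho_P(t)=t[r_0,r_1]+t[r_1,r_2]+\dots+t[r_{p-1},r_p].
\]
\end{definition}

\begin{theorem}[{\cite[Corollary 5.8]{GP}}]\label{thmGP}
The cone $C_\ii$ is defined by the \emph{string inequalities} $\rho_P(t)\ge0$, where $P$ runs over the rigorous paths of all types.
\end{theorem}

\subsection{String polytopes}
For any $x\in\R^{n+1}$, let $\Delta_\ii(x)$ be the set of $t\in C_\ii$ that satisfy the \emph{$x$-inequalities}
\begin{equation}\label{eqLambda}
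t_j\le\Bigl\langle x-\sum_{l>j}t_l\alpha_{i_l},\ \alpha_{i_j}\Bigr\rangle\qquad(1\le j\le N).
\end{equation}

\begin{theorem}[{\cite[\S1]{Li}}]
For a dominant integral weight $\lambda$, the set $\Delta_\ii(\lambda)$ is the string polytope.
\end{theorem}

\section{Commutation moves and indices}\label{secIndices}

A \emph{2-move} exchanges consecutive letters $c,c'$ with $|c-c'|>1$, and we write $\ii\sim\ii'$ for words connected by 2-moves. In the diagram, a 2-move exchanges the heights of two consecutive nodes that have no wire in common. It leaves the rigorous paths unchanged, and $\langle\alpha_c,\alpha_{c'}\rangle=0$. Hence it changes $C_\ii$ and $\Delta_\ii(x)$ only by a transposition of coordinates.

Set $D_n=(n,\dots,2,1)$ and $A_n=(1,2,\dots,n)$. As observed in \cite[Section 3]{CKLP}, every $\ii\in\Sigma_{n+1}$ has factorizations
\begin{equation}\label{eqFactor}
\ii\ \sim\ \ii_D^-\,D_n\,\ii_D^+\ \sim\ \ii_A^-\,A_n\,\ii_A^+ .
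\end{equation}
To see this, divide the nodes into those above, on, and below $\ell_{n+1}$. Every other wire meets the three classes in this order. So two consecutive nodes that are out of order share no wire, and 2-moves sort the word. The nodes on $\ell_{n+1}$ spell $D_n$. Conversely, a block $D_n$ carries one wire across all the others from the right, so that wire is necessarily $\ell_{n+1}$. The same holds for $A_n$ and $\ell_1$.

\begin{definition}[{\cite[Section 3]{CKLP}}]
The \emph{indices} $\ind_D(\ii)$ and $\ind_A(\ii)$ are the lengths of $\ii_D^+$ and $\ii_A^+$. The \emph{contractions} are the words
\[
C_D(\ii)=\ii_D^-\,(\ii_D^+-1),\qquad C_A(\ii)=(\ii_A^--1)\,\ii_A^+
\]
in $\Sigma_n$, where $\pm1$ is applied to every letter of a word.
\end{definition}

In other words, the index counts the nodes below $\ell_{n+1}$ (respectively $\ell_1$), and the contraction erases that wire. Thus the indices, and the contractions up to $\sim$, depend only on the class of $\ii$. Since the wire has no nodes after its block,
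\begin{equation}\label{eqLetters}
\ii_D^+\text{ has no letter }1,\qquad \ii_A^+\text{ has no letter }n.
\end{equation}

We call $\ii$ \emph{peelable} if it satisfies condition (4) of Theorem~\ref{thmA}. Recursively, the empty word is peelable, and a nonempty word $\ii$ is peelable if and only if, for some $\bullet\in\{A,D\}$, we have $\ind_\bullet(\ii)=0$ and $C_\bullet(\ii)$ is peelable. Note that $\ind_\bullet(\ii)=0$ means
\begin{equation}\label{eqPeel}
\ii\sim\ii'D_n\quad(\bullet=D),\qquad \ii\sim(\ii'+1)A_n\quad(\bullet=A),\qquad\text{where }\ii'=C_\bullet(\ii).
\end{equation}

\section{Facets of string polytopes}\label{secFacets}

Given $x\in\R^{n+1}$, write the number $m_a=x_{n+2-a}$ on the wire $\ell_a$, and define $z(x)\in\R^N$ by
\[
z(x)[a,b]=m_b-m_a .
\]
For a dominant integral weight this is the familiar string of the lowest weight vector (compare \cite{CMM}), but we need only the following properties.

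\begin{lemma}\label{lemZ}
Let $x\in\R^{n+1}$.
\begin{enumerate}
\item[(a)] $\rho_P(z(x))=\langle x,\alpha_{n+1-k}\rangle$ for every rigorous path $P$ of type $k$.
\item[(b)] Every $x$-inequality is an equality at $z(x)$.
\item[(c)] $\wt(z(x))=x-w_0x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=z(x)$. The sum $\rho_P(z)$ telescopes to $m_{k+1}-m_k$, which gives (a).

Let $x^{(j)}$ list the numbers on the wires from left to right after the first $j$ nodes. Then $x^{(0)}=w_0x$ and $x^{(N)}=x$. Just below a node, the wire with the larger subscript is on the left. Therefore $z_j=\langle x^{(j)},\alpha_{i_j}\rangle$ and $x^{(j-1)}=x^{(j)}-z_j\alpha_{i_j}$. It follows that $x^{(j)}=x-\sum_{l>j}z_l\alpha_{i_l}$, which gives (b) and, for $j=0$, also (c).
\end{proof}

The next proof follows the comparison of two apexes in \cite[Section 4.2]{CKLP}.

\begin{proposition}\label{propFacets}
Let $\lambda$ be regular dominant. Then $C_\ii$ and $\Delta_\ii(\lambda)$ have dimension $N$, and $\Delta_\ii(\lambda)$ has exactly $N$ more facets than $C_\ii$.
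\end{proposition}

\begin{proof}
At the origin, the string inequalities are equalities and the $\lambda$-inequalities are strict. At $z(\lambda)$ the opposite holds, by Lemma~\ref{lemZ}. In particular $C_\ii$ has an interior point. Near $0$, the polytope $\Delta_\ii(\lambda)$ agrees with $C_\ii$. Near $z(\lambda)$, it agrees with the cone defined by the $\lambda$-inequalities alone, and this cone has $N$ facets because the system \eqref{eqLambda} is unitriangular. Each facet of $\Delta_\ii(\lambda)$ is cut out by one of the defining inequalities, so it contains exactly one of $0$ and $z(\lambda)$. The count follows.
\end{proof}

\section{Extremal rays of simplicial string cones}\label{secRays}

We begin with the key lemma. Identities of a similar kind, for the weights of cluster variables, were obtained by Casbi \cite[Section 6]{Ca}.

\begin{lemma}\label{lemRoots}
Suppose that $C_\ii$ is simplicial, with integral generators $g_1,\dots,g_N$. Then, up to order and positive factors, $\wt(g_1),\dots,\wt(g_N)$ are the $N$ positive roots $e_a-e_b$ $(a<b)$.
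\end{lemma}

\begin{proof}
Let $\Pi$ be the finite set of lattice points $\sum r_jg_j$ with $0\le r_j<1$. Every lattice point of $C_\ii$ is uniquely the sum of a point of $\Pi$ and a nonnegative integer combination of the $g_j$. Let $h_1>\dots>h_{n+1}$. We have $\langle\wt(g_j),h\rangle>0$ because $g_j\in\R^N_{\ge0}\setminus\{0\}$, and \eqref{eqKostant} becomes
\[
\frac{\sum_{p\in\Pi}e^{-\langle\wt(p),h\rangle}}{\prod_{j}\bigl(1-e^{-\langle\wt(g_j),h\rangle}\bigr)}=\frac1{\prod_{a<b}\bigl(1-e^{-(h_a-h_b)}\bigr)} .
\]
Replace $h$ by $\varepsilon h$, multiply by $\varepsilon^N$, and let $\varepsilon\to0^+$. This gives
\[
\prod_{j=1}^N\langle\wt(g_j),h\rangle=|\Pi|\prod_{a<b}(h_a-h_b).
\]
The equality holds on an open set, hence in $\R[h_1,\dots,h_{n+1}]$, and unique factorization proves the lemma.
\end{proof}

Call a letter $c$ \emph{terminal} for $\ii$ if some word equivalent to $\ii$ under $\sim$ ends in $c$.

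\begin{proposition}\label{propTerminal}
Let $n\ge1$ and suppose that $C_\ii$ is simplicial. Then $\ii$ has only one terminal letter, and it is $1$ or $n$. Consequently $\ind_D(\ii)=0$ or $\ind_A(\ii)=0$.
\end{proposition}

\begin{proof}
Let $c$ be terminal and put $k=n+1-c$. Then $\ell_k\cap\ell_{k+1}$ is the lowest node on both of its wires. It is therefore both the first and the last node of any rigorous path of type $k$, so the only such path is $\ell_k\to\ell_{k+1}$. By Lemma~\ref{lemZ}(a), the form of this path equals $1$ at $z(\varpi_c)$, and every other $\rho_P$ vanishes there. Thus $z(\varpi_c)$ is a nonzero point of $C_\ii$ lying on all facets but at most one. As $C_\ii$ is simplicial, it spans an extremal ray. Different terminal letters give different rays, since the nonvanishing form determines $k$.

By Lemma~\ref{lemZ}(c), the weight of $z(\varpi_c)$ is $\varpi_c-w_0\varpi_c$, a vector with $\min(c,n+1-c)$ positive entries. By Lemma~\ref{lemRoots} it is proportional to a root. Hence $c\in\{1,n\}$, and in either case the weight is $e_1-e_{n+1}$. By Lemma~\ref{lemRoots} again, only one ray belongs to this root, so $c$ is unique.

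The last letter of a nonempty $\ii_D^+$ or $\ii_A^+$ is terminal by \eqref{eqFactor}. So \eqref{eqLetters} shows that $\ii_D^+$ is empty if $c=1$, and that $\ii_A^+$ is empty if $c=n$.
\end{proof}

\begin{example}
Both obstructions appear for $n=3$. The word $(1,3,2,1,3,2)$ has terminal letter $2$, and $z(\varpi_2)=(0,0,1,1,1,1)$ has weight $\alpha_1+2\alpha_2+\alpha_3$, which is not proportional to a root. The word $(2,1,3,2,3,1)$ has terminal letters $1$ and $3$, and the points $z(\varpi_1)=(0,0,1,1,0,1)$ and $z(\varpi_3)=(0,1,0,1,1,0)$ have the same weight. So neither string cone is simplicial.
\end{example}

For the induction we need a special case of the product decompositions of string cones in \cite{Li,BZ}. Here is a direct proof.

\begin{lemma}\label{lemProduct}
Let $\ii=\ii'D_n$ or $\ii=(\ii'+1)A_n$ with $\ii'\in\Sigma_n$. Then
\[
C_\ii=C_{\ii'}\times\{u\in\R^n\mid u_1\ge u_2\ge\dots\ge u_n\ge0\}.
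\]
\end{lemma}

\begin{proof}
Replacing every letter $c$ by $n+1-c$ reflects the diagram and renames $\ell_a$ as $\ell_{n+2-a}$. If a rigorous path is reflected and then reversed, the result is a rigorous path with the same linear form. This operation therefore preserves string cones, and it suffices to treat $\ii=\ii'D_n$.

The diagram is then $G(\ii')$ followed by the nodes $v_a=\ell_a\cap\ell_{n+1}$, with coordinates $u_a$ $(1\le a\le n)$. The node $v_a$ is the lowest one on $\ell_a$, and $\ell_{n+1}$ is always oriented as $v_1\to\dots\to v_n\to L_{n+1}$.

A rigorous path $P$ of type $k$ has first node $v_k$. If $k=n$, this is also its last node, so $P=(\ell_n\to\ell_{n+1})$ and $\rho_P=u_n$. If $k<n$, its last node is $v_{k+1}$, and it meets no other $v_a$. Indeed, $v_1,\dots,v_{k-1}$ can be entered from no nodes but one another, and $v_{k+2},\dots,v_n$ lead to no nodes but one another. If $P$ uses the edge $v_k\to v_{k+1}$, then $P=(\ell_k\to\ell_{n+1}\to\ell_{k+1})$ and $\rho_P=u_k-u_{k+1}$. Otherwise $P$ is a rigorous path of $G(\ii')$ prolonged straight through $v_k$ and $v_{k+1}$, and the two paths have the same form.

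Conversely, all of these paths are rigorous, because going straight along $\ell_k$ or $\ell_{k+1}$ is never forbidden. Now apply Theorem~\ref{thmGP}.
\end{proof}

\begin{theorem}\label{thmSimplicial}
The cone $C_\ii$ is simplicial if and only if $\ii$ is peelable.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Either condition implies that $\ind_\bullet(\ii)=0$ for some $\bullet$, by Proposition~\ref{propTerminal} or by definition. For any such $\bullet$, \eqref{eqPeel} and Lemma~\ref{lemProduct} express $C_\ii$ as the product of $C_{\ii'}$ with a simplicial cone, where $\ii'=C_\bullet(\ii)$. So $C_\ii$ is simplicial if and only if $C_{\ii'}$ is, that is, if and only if $\ii'$ is peelable.
\end{proof}

\section{String polytopes of Gelfand--Cetlin type}\label{secGC}

For $x\in\R^{n+1}$, the \emph{Gelfand--Cetlin polytope} $GC(x)\subset\R^N$ is defined row by row. It is a point if $n=0$, and otherwise
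\[
GC(x)=\{(y,p)\in\R^n\times\R^{N-n}\mid x_c\ge y_c\ge x_{c+1}\text{ for }1\le c\le n,\ \ p\in GC(y)\}.
\]
The map constructed below is that of \cite[Section 6]{CKLP}, which extends Littelmann's map for $\ii_0$. Allowing real $x$ lets us verify it by induction.

\begin{theorem}\label{thmGC}
If $\ii$ is peelable, there are $M\in\mathrm{GL}_N(\Z)$ and an integer matrix $B$ such that $t\mapsto Mt+Bx$ maps $\Delta_\ii(x)$ onto $GC(x)$ for every $x\in\R^{n+1}$.
\end{theorem}

\begin{proof}
There is nothing to prove for $n=0$. By \eqref{eqPeel} we may assume that $\ii=\ii'D_n$ (case $D$) or $\ii=(\ii'+1)A_n$ (case $A$), with $\ii'$ peelable. Write $t=(t',u)$ with $u\in\R^n$, and set $u_{n+1}=0$. The letter $c$ of the last block has coordinate $u_a$, where $a=n+1-c$ in case $D$ and $a=c$ in case $A$. Put $d_c=u_a-u_{a+1}$. The change of variables $u\mapsto d$ is unimodular.

By Lemma~\ref{lemProduct}, we have $t\in C_\ii$ exactly when $t'\in C_{\ii'}$ and all $d_c\ge0$. The last $n$ inequalities in \eqref{eqLambda} read $d_c\le x_c-x_{c+1}$. The remaining ones are the $y$-inequalities for $\ii'$, where $y\in\R^n$ is the vector $x-\wt(0,u)$ with its last entry (case $D$) or its first entry (case $A$) deleted. Explicitly,
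\[
y_c=x_c-d_c\quad(\text{case }D),\qquad y_c=x_{c+1}+d_c\quad(\text{case }A).
\]
In both cases $0\le d_c\le x_c-x_{c+1}$ is equivalent to $x_c\ge y_c\ge x_{c+1}$. Therefore
\[
(t',u)\in\Delta_\ii(x)\iff x_c\ge y_c\ge x_{c+1}\text{ for all }c,\ \text{ and }\ t'\in\Delta_{\ii'}(y).
\]
Let $M',B'$ be the matrices given by induction for $\ii'$. The map $(t',u)\mapsto(y,\,M't'+B'y)$ is linear in $(t,x)$ with integer coefficients. In the variables $(u,t')$ it is block triangular with unimodular diagonal blocks. By the equivalence above, it carries $\Delta_\ii(x)$ onto $GC(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The cone $C_\ii$ is pointed and $N$-dimensional, so it is simplicial exactly when it has $N$ facets. Since $2N=n(n+1)$, Proposition~\ref{propFacets} gives $(2)\Leftrightarrow(3)$. Theorem~\ref{thmSimplicial} is $(3)\Leftrightarrow(4)$, and Theorem~\ref{thmGC} with $x=\lambda\in\Z^{n+1}$ gives $(4)\Rightarrow(1)$.

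Finally, $\ii_0=D_1D_2\cdots D_n$ is peelable. By what we have just proved, $\Delta_{\ii_0}(\lambda)$ is unimodularly equivalent to $GC(\lambda)$ and has $n(n+1)$ facets. Hence the two forms of (1) agree, and $(1)\Rightarrow(2)$.
\end{proof}

\end{document}
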